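\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Trivializations of geometric crystals beyond type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan proved that every geometric $SL_n$-crystal $\gamma:X\to T$ is $W$-equivariantly birational to $\gamma^{-1}(1)\times T$. They asked what happens for other groups, and expected a positive answer for unipotent crystals. We show that their theorem holds for a simply connected semisimple group if and only if the group is a product of special linear groups. For every other group it fails, even stably, for the unipotent crystal on the flag variety. The crystal on a Borel subgroup is trivializable exactly in types $A$, $C$ and $G_2$. In every type, each unipotent crystal has a $W$-invariant rational projection onto $\gamma^{-1}(1)$.
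\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. Let $G$ be a split, simply connected, semisimple $k$-group of rank $r$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, Weyl group $W$, weight lattice $\Lambda$ and fundamental weights $\omega_i$.

A \emph{geometric crystal} \cite{BK} is an irreducible variety $X$ with a map $\gamma:X\to T$ and rational $\Gm$-actions $e_1,\dots,e_r$. These satisfy $\gamma(e_i^cx)=\alpha_i^\vee(c)\gamma(x)$ and the Verma relations. The maps $s_i(x)=e_i^{1/\alpha_i(\gamma(x))}(x)$ define a birational action of $W$ for which $\gamma$ is equivariant. A \emph{unipotent crystal} is a variety with a rational $U$-action and an equivariant rational map to $G/U$. Our unipotent crystals have full support. They then induce geometric $G$-crystals, whose operators $e_i$ move points along $U$-orbits \cite[\S3.3]{BK}. Two basic examples are $B^-$ and the flag variety crystal
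\[
X_{w_0}=B^-\cap U\overline{w_0}U\ \hookrightarrow\ G/B .
\]

Following \cite[\S\S2.2, 2.5]{BK}, we work with crystals having a model on which $\gamma$ is regular, each $e_i$ is defined along $\{1\}\times X$, and $X_0=\gamma^{-1}(1)$ is nonempty. We call $X$ \emph{trivializable} if there is a $W$-equivariant birational map
\[
(\tau,\gamma):X\rto X_0\times T ,
\]
with $W$ acting trivially on $X_0$. We call $X$ \emph{stably trivializable} if there is a $W$-equivariant birational map $X\times\A^m\rto Y\times T$ over $T$, for some $m$ and some variety $Y$, with $W$ acting trivially on $\A^m$ and $Y$.

\subsection*{Previous results}
Berenstein and Kazhdan proved that every geometric $SL_n$-crystal is trivializable \cite[Introduction and \S2.5]{BK}. They left the other groups open, and expected that unipotent crystals always have trivializations. The theory has since been extended in several directions, for example in \cite{BK2,Nak}, but I know of no further result on this question.

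There is relevant work on conjugacy classes. Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} proved that, for $G$ simple, the extension $k(G)/k(G)^G$ is purely transcendental in types $A$ and $C$, and is not stably so outside types $A$, $C$, $G_2$. Anderson, Florence and Reichstein \cite{AFR} proved that it is purely transcendental in type $G_2$.

\subsection*{New results}
Throughout, $B_2$ counts as type $C$ and $D_3$ as type $A$.

\begin{main}\label{A}
The following are equivalent.
\begin{enumerate}
\item Every geometric $G$-crystal is trivializable.
\item Every unipotent $G$-crystal is trivializable.
\item $X_{w_0}$ is trivializable.
\item $X_{w_0}$ is stably trivializable.
\item $G$ is a product of special linear groups.
\end{enumerate}
\end{main}

Trivializations do exist in new types for the other basic crystal.

\begin{main}\label{B}
If all simple factors of $G$ have type $A$, $C$ or $G_2$, then the crystal $B^-$ is trivializable. Otherwise it is not stably trivializable.
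\end{main}

Our definition of a trivialization is the one in the introduction of \cite{BK}. The definition printed in \cite[\S2.5]{BK} asks only for a $W$-invariant rational projection $X\rto X_0$. In that weaker sense the expectation of Berenstein and Kazhdan is true.

\begin{main}\label{C}
Let $G$ be of any type. Let $X$ be a unipotent crystal, or a geometric crystal whose underlying variety is rational. Then there is a $W$-invariant rational map $\tau:X\rto X_0$ which is defined at the generic point of $X_0$ and restricts to the identity of $X_0$.
\end{main}

I do not know whether Theorem~\ref{C} holds for all geometric crystals.

The main work is the implication (4)$\Rightarrow$(5) of Theorem~\ref{A}. A stable trivialization would make the intersection of $U\overline{w_0}U$ with the generic conjugacy class stably rational. In types $B,D,E,F$ we compute the Picard group of this intersection and apply the lattice obstruction used in \cite{CKPR}. In types $G_2$ and $C_n$ the whole conjugacy class is rational, so different obstructions are needed. Both come from a parity lemma for minors. In type $C_n$ the obstruction is an unramified cohomology class of degree $n$. Theorem~\ref{B} follows from the same link with conjugacy classes, combined with results and methods of \cite{CKPR,AFR}. Theorem~\ref{C} is proved by averaging.

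\section{Reduction to a rationality problem}\label{s:red}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. The implication (5)$\Rightarrow$(1) is the theorem of \cite[\S2.5]{BK}, applied to one factor at a time. The invariant map $\tau$ given there is a word in the $e_i$ whose exponents are characters of $\gamma(x)$, and the inverse word inverts $(\tau,\gamma)$.

We prove (4)$\Rightarrow$(5) slightly more generally. Fix $t_0\in T(k)$, and in \S\S\ref{s:red}--\ref{s:C} put
\[
n_0=\overline{w_0}\,t_0,\qquad Z=Un_0U,\qquad X=B^-\cap Z,\qquad N=\dim U .
\]
Let $x_i,y_i$ be the parametrizations of the simple root subgroups of $U,U^-$. The map $\gamma$ is the projection $B^-\to T$. For $u\in U^-$ and $t\in T$, let $\varphi_i(ut)$ be the $y_i$-coordinate of $u$ in $U^-/[U^-,U^-]$. We use three facts from \cite[\S\S3.3, 3.6, 4.2, 4.4]{BK}.

\begin{itemize}
\item[(F1)] On $\{\varphi_i\ne0\}$ the action $e_i$ is regular, and
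\[
e_i^c(b)=x_i\Bigl(\frac{c-1}{\varphi_i(b)}\Bigr)\,b\;x_i\Bigl(\frac{c^{-1}-1}{\varphi_i(b)\alpha_i(\gamma(b))}\Bigr).
\]
\item[(F2)] For $w\in W$ and general $b$, the element $w(b)$ is $U$-conjugate to $b$.
\item[(F3)] For each reduced word $(i_1,\dots,i_N)$ of $w_0$, the map
\[
\theta:\Gm^N\to X,\qquad \theta(c)=y_{i_1}(c_1^{-1})\alpha_{i_1}^\vee(c_1)\cdots y_{i_N}(c_N^{-1})\alpha_{i_N}^\vee(c_N)\,t_0,
\]
is an open embedding.
\end{itemize}
Facts (F1) and (F2) also hold for the crystal $B^-$.

We have $\gamma(\theta(c))=t_0\prod_j\alpha_{i_j}^\vee(c_j)$, which is a translate of a split surjection of tori. So the generic fibre $X_\eta$ of $\gamma$ is rational, and so are the fibres over general $k$-points. (For a reductive group that is not semisimple and simply connected, the same formula shows that $X_\eta$ is empty or geometrically reducible. Then $X$ is not stably trivializable for trivial reasons.)

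A stable trivialization survives extension of $k$. If $G=G_1\times G_2$, then restricting it over a general $k$-point of the torus of $G_2$ gives a stable trivialization for $G_1$. So in \S\S\ref{s:red}--\ref{s:C} we assume that \emph{$k$ is algebraically closed and $G$ is simple}.

For a subgroup $H\subset W$ put
\[
L=k(T),\qquad F=L^H,\qquad V=Z\times_{T/W}\operatorname{Spec}F,
\]
where $G\to T/W$ is the adjoint quotient. By generic smoothness, $V$ is smooth over $F$, of pure dimension $2N-r$. Let $s\in T(L)$ be the generic point. Then $V_L$ is the intersection of $Z_L$ with the conjugacy class of $s$. Define
\[
p:V_L\to (G/B^-)_L,\qquad xsx^{-1}\mapsto xB^- .
\]
For $w\in W$ let $O_w=UwB^-/B^-$, a cell of codimension $\ell(w)$. Put $U_w^-=U^-\cap wU^-w^{-1}$ and $X^{(w)}=Z\cap TU_w^-$. Thus $X^{(1)}=X$ and $X^{(s_i)}=\{\varphi_i=0\}\subset X$.

\begin{lemma}\label{strata}
The scheme $X^{(w)}$ is isomorphic to the open subset $U_w^-\cap Bw_0B$ of $U_w^-$. If $X^{(w)}$ dominates $T$, then $p^{-1}(O_w)$ is an integral scheme of codimension $\ell(w)$ in $V_L$. Otherwise $p^{-1}(O_w)$ is empty. Conjugation identifies $U\times X_\eta$ with the dense open subset $p^{-1}(O_1)$.
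\end{lemma}

\begin{proof}
Multiplication $T\times Z\to Bw_0B$ is an isomorphism. So both $X^{(w)}$ and $U_w^-\cap Bw_0B$ are isomorphic to the quotient of $TU_w^-\cap Bw_0B$ by $T$.

The preimage of $O_w$ in $G/T$ is isomorphic to $U\times U_w^-$ by $(u,y)\mapsto uywT$. Since $w(s)$ is regular, $y\mapsto y\,w(s)\,y^{-1}$ is an isomorphism $U_w^-\to w(s)U_w^-$. As $Z$ is stable under conjugation by $U$, the map $(u,b)\mapsto ubu^{-1}$ is an isomorphism
\[
U\times\bigl(Z_L\cap w(s)U_w^-\bigr)\longrightarrow p^{-1}(O_w).
\]
The second factor is the generic fibre of $X^{(w)}\to T$, up to an automorphism of $L$. Since $\dim U_w^-=N-\ell(w)$, all the assertions follow.
\end{proof}

In particular $V$ is geometrically integral.

\begin{lemma}\label{twist}
If $X$ is stably trivializable, then $V$ is stably rational over $F$ for every $H\subset W$.
\end{lemma}

\begin{proof}
For $b=u_1n_0u_2\in X$ put $b^\flat=u_1^{-1}bu_1=n_0u_2u_1$. This depends only on the $U$-conjugacy class of $b$, so $b\mapsto b^\flat$ is $W$-invariant by (F2). By Lemma~\ref{strata}, the map
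\[
U\times X\to Z\times_{T/W}T,\qquad (u,b)\mapsto(ub^\flat u^{-1},\gamma(b)),
\]
identifies $L(V)$ with $k(U\times X)$. It is $W$-equivariant, with trivial action on $U$ and $Z$. Hence $F(V)=k(U\times X)^H$.

Suppose that $X\times\A^m\rto Y\times T$ is a stable trivialization. Taking the fibre over a general $k$-point of $T$ shows that $Y$ is rational. Then $F(V\times\A^m)=k(U\times Y\times T)^H=F(U\times Y)$ is purely transcendental over $F$.
\end{proof}

It remains to find, for each simple $G$ not of type $A$, a subgroup $H$ for which $V$ is not stably rational.

\section{The Picard group, and types $B$, $D$, $E$, $F$}\label{s:pic}

\begin{proposition}\label{pic}
Suppose that $G$ is not of type $A$ or $C$. Then $L[V]^\times=L^\times$. Moreover, $p^*$ is an isomorphism from $\Lambda=\Pic(G/B^-)$ onto $\Pic V_L$, and it carries the natural action of $H$ to the Galois action.
\end{proposition}

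\begin{proof}
\emph{Step 1: each $X^{(s_i)}$ dominates $T$.}
The Coxeter number $h$ is even and at least $6$. The element $w_0$ is the $(h/2)$-th power of a bipartite Coxeter element \cite[Ch.~V, \S6]{Bou}, and $N=rh/2$. So $w_0$ has a reduced word in which every letter occurs at least three times. In the corresponding chart,
\[
\varphi_i\circ\theta=\sum_{j:\,i_j=i}m_j,\qquad m_j=c_j^{-1}\prod_{l<j}c_l^{-\ip{\alpha_{i_l}^\vee}{\alpha_i}} .
\]
These monomials are distinct. Let $j<j'<j''$ be the first three occurrences of $i$. In $m_j/m_{j'}$ the exponent of $c_{j'}$ is $1$, and that of $c_{j''}$ is $0$. In a character pulled back from $T$ these two exponents are equal. So on the generic fibre of $\gamma\circ\theta$, which is a split $L$-torus, $\varphi_i$ is a Laurent polynomial with at least two terms. It therefore has a zero there.

\emph{Step 2: $k[X]^\times=k^\times\cdot\gamma^*\Lambda$.}
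By Lemma~\ref{strata}, $X$ is the complement in the affine space $U^-\subset G/B$ of the $r$ Schubert divisors. So $k[X]^\times/k^\times$ has rank at most $r$. This group embeds in the character lattice of $\Gm^N$. It contains $\gamma^*\Lambda$, which is a direct summand of rank $r$ of that lattice. The claim follows.

\emph{Step 3: every prime divisor $D\subset X$ not dominating $T$ equals $\dv(f\circ\gamma)$ for some $f\in k[T]$.}
Let $T_D\ne T$ be the closure of $\gamma(D)$. Choose $i$ such that $T_D$ is not stable under $\alpha_i^\vee(\Gm)$. The divisor $X^{(s_i)}$ is irreducible and dominates $T$, so $D$ meets $X'=\{\varphi_i\ne0\}$. Put $T''=\ker\omega_i$ and $X''=X'\cap\gamma^{-1}(T'')$. By (F1), the actions $e_i$ and $\alpha_i^\vee$ identify $\gamma:X'\to T$ with
\[
\gamma\times\mathrm{id}:X''\times\Gm\to T''\times\Gm .
\]
By the choice of $i$, the divisor $D\cap X'$ is not $\Gm$-stable. So it dominates $X''$. Hence $T_D$ dominates $T''$ and is a hypersurface. Let $f$ be its irreducible equation, and let $c$ be the coordinate on $\Gm$.

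The field $k(T)$ is algebraically closed in $k(X)$, so $k(T'')$ is algebraically closed in $k(X'')$. Therefore $f$ stays irreducible in $k(X'')[c^{\pm1}]$. So $D$ is the only component of $\dv(f\circ\gamma)$ dominating $X''$, and it has multiplicity one. Now let $D_1$ be any component of $\dv(f\circ\gamma)$. By the previous paragraph $T_{D_1}$ is a hypersurface, so $T_{D_1}=T_D$. That paragraph then applies to $D_1$ with the same $i$, and shows that $D_1$ dominates $X''$. Thus $D_1=D$.

\emph{Step 4.}
By Steps 2 and 3, the only units on $X_\eta$ are the elements of $L^\times$. Its coordinate ring is a localization of a polynomial ring. So the open set $U\times X_\eta\subset V_L$ has only constant units and has trivial Picard group. By Step 1 and Lemma~\ref{strata}, its complement contains exactly $r$ prime divisors, namely the reduced divisors $p^*\overline{O_{s_i}}$. They therefore form a basis of $\Pic V_L$. Since the $\overline{O_{s_i}}$ form a basis of $\Pic(G/B^-)$, the map $p^*$ is an isomorphism.

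The line bundles $p^*\lambda$ are associated with the $T$-torsor $\{x\in G_L:xsx^{-1}\in Z\}\to V_L$. Galois conjugation by $w\in H$ replaces $s$ by $w^{-1}(s)$. Right multiplication by a representative of $w$ identifies the two torsors and twists the $T$-action by $w$. This proves equivariance.
\end{proof}

Let $V^c$ be a smooth projective compactification of $V$ over $F$. We use the following standard fact \cite[Appendix 2.A]{CTS}. If $V$ is stably rational over $F$, then $\Pic V^c_L$ is a stably permutation $H$-module, and so
\begin{equation}\label{H1}
H^1(H,\Pic V^c_L)=0 .
\end{equation}

The lattice obstruction in the next proof is the one used in \cite{CKPR} for the full conjugacy class. We include the short computation.

\begin{proposition}\label{BDEF}
If $G$ is not of type $A$, $C$ or $G_2$, then $V$ is not stably rational for some $H\cong(\Z/2)^2$.
\end{proposition}

\begin{proof}
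By Proposition~\ref{pic} there is an exact sequence
\[
0\to\Pi\to\Pic V^c_L\to\Lambda\to0,
\]
where $\Pi$ is the permutation module on the boundary divisors. If \eqref{H1} holds, then $H^1(H,\Lambda)$ injects into $H^2(H,\Pi)$. Classes in the latter group are detected on cyclic subgroups, since $H^2(H,\Z[H/H'])=\operatorname{Hom}(H',\Q/\Z)$. So it suffices to find a nonzero class in $H^1(H,\Lambda)$ that vanishes on all cyclic subgroups.

The Dynkin diagram has a subdiagram $J$ of type $B_3$ or $D_4$. Let $\Lambda_J$ be its weight lattice, with the usual coordinates $\varepsilon_i$. The orthogonal projection $\pr:\Lambda\otimes\Q\to\Lambda_J\otimes\Q$ maps $\Lambda$ onto $\Lambda_J$, and $W_J$ fixes its kernel. Put $\beta_1=\varepsilon_1-\varepsilon_2$ and $\beta_2=\varepsilon_1+\varepsilon_2$, and let $\sigma_1,\sigma_2$ be the corresponding reflections. Put
\[
(\beta_3,\sigma_3)=
\begin{cases}
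(\varepsilon_3,\ s_{\varepsilon_3})&\text{for }B_3,\\
(\varepsilon_3+\varepsilon_4,\ s_{\varepsilon_3+\varepsilon_4}s_{\varepsilon_3-\varepsilon_4})&\text{for }D_4.
\end{cases}
\]
Let $H=\{1,\sigma_1\sigma_2,\sigma_1\sigma_3,\sigma_2\sigma_3\}$. Each $w\in H$ sends $\beta_j$ to $\pm\beta_j$. So $a_j(w)=(w\beta_j-\beta_j)/2$ is a cocycle with values in $\Lambda$.

Each $(\beta_i-\beta_j)/2$ lies in $\Lambda_J$, and $a_i-a_j$ is the coboundary of any lift of it to $\Lambda$. Thus $a_1,a_2,a_3$ define the same class. Every element of $H$ fixes some $\beta_j$, so this class vanishes on cyclic subgroups.

If $a_1$ were the coboundary of $\lambda\in\Lambda$, then $\beta_1/2-\pr(\lambda)$ would be $H$-fixed. But $H$ fixes no nonzero vector of $\Lambda_J\otimes\Q$, and $\beta_1/2\notin\Lambda_J$. So the class is nonzero.
\end{proof}

\section{A parity lemma}

Let $K$ be a field with a discrete valuation $v$ of residue characteristic zero, with valuation ring $\cO$ and uniformizer $\pi$. Let $M$ be a finite-dimensional $K$-space with a nondegenerate symmetric or alternating form. Let $g$ be an isometry of $M$.

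\begin{lemma}\label{parity}
Suppose that $M=M_0\perp M_1$, and that for $a=0,1$ the space $M_a$ has a $g$-stable lattice $R_a$ on which $\pi^{-a}\ip{\cdot}{\cdot}$ is unimodular. Assume that for $a=0,1$:
\begin{itemize}
\item[$(*)$] the reductions of $\pi^{-a}\ip xx$ and $\pi^{-a}\ip{gx}x$ have no common nontrivial zero on $\overline M_a=R_a/\pi R_a$.
\end{itemize}
Let $f_1,\dots,f_m$ span a totally isotropic subspace of $M$. Suppose that the minors
\begin{equation}\label{minors}
\Delta_l(g)=\det\bigl(\ip{gf_i}{f_j}\bigr)_{1\le i,j\le l}\qquad(1\le l\le m)
\end{equation}
are nonzero and have even valuation. Then $\dim M_0\ge 2m$.
\end{lemma}

\begin{proof}
Put $R=R_0\oplus R_1$ and $R'=\pi R_0\oplus R_1$. Then $R/R'=\overline M_0$ and $R'/\pi R=\overline M_1$. Let $E_l$ be the span of $f_1,\dots,f_l$. Let $E_{l,0}\subset\overline M_0$ and $E_{l,1}\subset\overline M_1$ be the images of $E_l\cap R$ and $E_l\cap R'$. These two subspaces are totally isotropic, they increase with $l$, and their dimensions add up to $l$.

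Lift bases of $E_{l,0}$ and $E_{l,1}$ to $E_l\cap R$ and $E_l\cap R'$. Together the lifts form a basis of $E_l$. In this basis the form $\ip{gx}y$ has matrix
\[
\begin{pmatrix}A_{00}&\pi A_{01}\\ \pi A_{10}&\pi A_{11}\end{pmatrix}
\]
with all $A_{ab}$ integral. The reduction of $A_{aa}$ is the matrix of $\pi^{-a}\ip{gx}y$ on $E_{l,a}$. By $(*)$ this bilinear form has no nonzero isotropic vector, so it is nondegenerate. Hence $v(\Delta_l(g))\equiv\dim E_{l,1}\pmod 2$.

The numbers $\dim E_{l,1}$ are therefore even. They start at $0$ for $l=0$ and increase by at most one at each step, so they all vanish. Thus the nondegenerate space $\overline M_0$ contains a totally isotropic subspace of dimension $m$.
\end{proof}

We apply the lemma to the $7$-dimensional representation of $G_2$ with $m=2$, and to the standard representation of $Sp_{2n}$ with $m=n$. In both cases let $f_1,\dots,f_m$ be weight vectors over $k$ for the $m$ highest weights, in decreasing order. They span a totally isotropic subspace, and each $f_1\wedge\dots\wedge f_l$ is fixed by $U$. So the $\Delta_l$ are $U\times U$-invariant functions on $G$. In both types $w_0=-1$, so the matrix $(\ip{n_0f_i}{f_j})$ is diagonal and invertible. Hence
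\begin{equation}\label{const}
\Delta_l(g)=\Delta_l(n_0)\in k^\times\qquad\text{for all }g\in Z .
\end{equation}

In the next two sections we take $H=\{1,w_0\}$. We write $L=F(\sqrt\delta)$, and we denote the conjugation and the norm of $L/F$, and of its base changes, by $\sigma$ and $\Nm$. We put $K=F(V)$.

\section{Type $G_2$}

\begin{proposition}\label{G2}
For $G$ of type $G_2$ and $H=\{1,w_0\}$, the variety $V$ is not stably rational.
\end{proposition}

\begin{proof}
The weights of the $7$-dimensional representation are $0,\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, with $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. Put $z_i=\varepsilon_i(s)$, $h_i=z_i+z_i^{-1}$ and $h_0=2$. The elements $h_0,\dots,h_3$ of $F$ are distinct.

Let $g\in V(K)$ be the generic point. The $z_i$-eigenlines form a line bundle on $V_L$. Under Proposition~\ref{pic} its class is $\varepsilon_i$, up to a sign independent of $i$. Choose a nonzero rational section $\mathbf x_i\in L(V)^7$, with divisor $A_i$ on $V_L$. After rescaling $\mathbf x_3$ we may assume that $A_1+A_2+A_3=0$.

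The $z_i$-eigenline and the $z_i^{-1}$-eigenline pair perfectly at every point. So $\lambda_i=\ip{\mathbf x_i}{\sigma\mathbf x_i}\in K^\times$ satisfies
\begin{equation}\label{divl}
\dv\lambda_i=A_i+\sigma A_i\qquad\text{on }V_L .
\end{equation}
Since $L[V]^\times=L^\times$, it follows that $\lambda_1\lambda_2\lambda_3\in F^\times$.

We have $K^7=P_0\perp P_1\perp P_2\perp P_3$, where $P_0=\ker(g-1)$ and
\[
P_i=\{a\mathbf x_i+\sigma(a\mathbf x_i):a\in L(V)\}\qquad(i=1,2,3).
\]
For $i\ge1$ the quadratic form on $P_i$ is $2\lambda_i\Nm(a)$, and $g$ acts by $a\mapsto z_ia$. On each $P_i$, including $P_0$, we have $\ip{gx}x=\frac12h_i\ip xx$.

Let $D$ be a prime divisor of $V^c$ such that $\delta$ is not a square in $F(D)$, and let $v$ be its valuation. \emph{We claim that all $v(\lambda_i)$ are even.} If not, exactly two are odd, say for the indices $i,j$. Let $l$ be the third index, and put
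\[
M_0=P_0\perp P_l,\qquad M_1=P_i\perp P_j .
\]
The discriminants of $K^7$ and of the three planes have even valuation. So $P_0$ has a generator whose length is a unit, and we take the lattice it spans. In each plane take the lattice $a\in\pi^d(\cO\otimes_FL)$, with $d$ chosen so that the form becomes $\Nm$ times an element of valuation $0$ or $1$. These four lattices are $g$-stable. Their rescaled forms are anisotropic modulo $\pi$, because $\delta$ is not a square in $F(D)$.

On $\overline M_a$ the two equations in $(*)$ now read $q'+q''=0$ and $h'q'+h''q''=0$. Here $q',q''$ are the anisotropic forms on the two summands, and $h'\ne h''$ are two of the $h_i$. So $(*)$ holds. By \eqref{const} and Lemma~\ref{parity}, $\dim M_0\ge4$. But $\dim M_0=3$, which proves the claim.

If instead $\delta$ is a square in $F(D)$, then $D_L=D'+\sigma D'$ for some divisor $D'$. So for every boundary divisor $D$, with valuation $v$, the divisor $v(\lambda_1)D_L$ lies in the image of $1+\sigma$. Together with \eqref{divl}, this shows that $A_1$ extends to a divisor $A$ on $V^c_L$ with $\dv\lambda_1=A+\sigma A$.

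If \eqref{H1} held, the class of $A$ would lie in $(1-\sigma)\Pic V^c_L$. Restricting to $V_L$, where $\sigma$ acts on $\Lambda$ by $-1$, would give $\varepsilon_1\in2\Lambda$. This is false, since $\varepsilon_1,\varepsilon_2$ form a basis of $\Lambda$.
\end{proof}

\section{Type $C_n$}\label{s:C}

Let $G=Sp_{2n}$ with $n\ge2$. Write $H^j(\cdot)$ for Galois cohomology with coefficients in $\Z/2$, and $(a)\in H^1$ for the class of $a$. All our fields contain $k$, so $(-1)=0$ and $(a)(a)=0$. We use the following standard facts.
\begin{itemize}
\item If $K/F$ is stably rational, then a class in $H^n(K)$ with zero residue at every discrete valuation trivial on $F$ comes from $H^n(F)$ \cite[\S4.1]{CT}.
\item If the Pfister form $\bigotimes_i\langle1,-a_i\rangle$ is isotropic, then $\prod_i(a_i)=0$ \cite{EL}.
\item The $j$-th elementary symmetric function of $(a_1),\dots,(a_n)$ depends only on the isometry class of the quadratic form $\langle a_1,\dots,a_n\rangle$ \cite[\S3]{Mil}. It is the Stiefel--Whitney class $\mathrm{sw}_j$.
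\end{itemize}

\begin{proposition}\label{Cn}
For $G=Sp_{2n}$ with $n\ge2$ and $H=\{1,w_0\}$, the variety $V$ is not stably rational.
\end{proposition}

\begin{proof}
Let $z_1^{\pm1},\dots,z_n^{\pm1}$ be the eigenvalues of $s$. Then $L=k(z_1,\dots,z_n)$ and $\sigma z_i=z_i^{-1}$. Put $h_i=z_i+z_i^{-1}$, and take $\delta=(z_1-z_1^{-1})^2/4$.

\emph{Step 1: a cohomology class.}
Let $K'/F$ be a field extension and let $g\in V(K')$. The space $K'^{\,2n}$ is the orthogonal sum of the planes $P_i=\ker(g+g^{-1}-h_i)$. Each $P_i$ is a free module of rank one over $K'\otimes_FL$, with $z_i$ acting as $g$. Choose generators $p_i$ and put $\lambda_i=\ip{gp_i}{p_i}\ne0$. Replacing $p_i$ by $ap_i$ multiplies $\lambda_i$ by $\Nm(a)$. So the quadratic form $q_g(x)=\ip{gx}x$ is
\[
q_g\cong\langle1,-\delta\rangle\otimes\langle\lambda_1,\dots,\lambda_n\rangle .
\]
Since $(\delta)(\Nm a)=0$, the class
\begin{equation}\label{xi}
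\xi(g)=(\delta)(\lambda_1\lambda_2)\cdots(\lambda_1\lambda_n)
=(\delta)\,\mathrm{sw}_{n-1}\langle\lambda_1,\dots,\lambda_n\rangle\in H^n(K')
\end{equation}
does not depend on the generators. The second equality in \eqref{xi} uses $(\lambda_1)(\lambda_1)=0$. The form $\lambda_1q_g$ is a subform of $\langle1,-\delta\rangle\otimes\bigotimes_{i\ge2}\langle1,\lambda_1\lambda_i\rangle$. Hence $\xi(g)=0$ whenever $q_g$ is isotropic.

\emph{Step 2: the class is unramified.}
Let $g\in V(K)$ be the generic point. Let $v$ be a discrete valuation of $K$ trivial on $F$, with completion $K_v$. If $q_g$ is isotropic over $K_v$, then $\xi(g)$ vanishes over $K_v$, so its residue is zero.

Suppose that $q_g$ is anisotropic over $K_v$. Scale the $p_i$ so that $v(\lambda_i)\in\{0,1\}$. Let $M_a$ be the sum of the $P_i$ with $v(\lambda_i)=a$, with the lattice spanned by the corresponding vectors $p_i,gp_i$. This lattice is $g$-stable, and $\pi^{-a}\ip\cdot\cdot$ is unimodular on it. The reduction of $\pi^{-a}q_g$ on $\overline M_a$ is nondegenerate, and it is anisotropic by Hensel's lemma. So $(*)$ holds. By \eqref{const} and Lemma~\ref{parity}, $\dim M_0=2n$. Thus all $\lambda_i$ are units, and again the residue is zero.

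Now assume that $V$ is stably rational. Then the value of $\xi$ at the generic point comes from some $\xi_0\in H^n(F)$. At any point of $V$, the generators $p_i$ can be chosen over the local ring, so that the $\lambda_i$ are units. This local ring is regular. Specializing successively along a regular system of parameters gives
\begin{equation}\label{constant}
\xi(g)=\xi_0|_{K'}\qquad\text{for every }K'/F\text{ and every }g\in V(K').
\end{equation}
We construct a point that violates \eqref{constant}.

\emph{Step 3: a bilinear form.}
Let $k_0=k(m_2,\dots,m_n)$ and $k_1=k_0(d_2,\dots,d_n)$, with independent variables, and put $m_1=1$. Let $Q=\langle1,d_2,\dots,d_n\rangle$, viewed as a symmetric bilinear form on $k_1^n$ with standard basis $\mathbf e_i$. It is anisotropic. The vectors
\[
v_1=\mathbf e_1,\qquad v_i=\frac{(1-d_i)\mathbf e_1+2\mathbf e_i}{1+d_i}\quad(i\ge2)
\]
form a basis, and $Q(v_i,v_i)=1$. Define a bilinear form $b$ by
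\[
b(v_i,v_i)=1,\qquad b(v_i,v_j)=2Q(v_i,v_j)\ \ (i<j),\qquad b(v_i,v_j)=0\ \ (i>j).
\]
Its leading minors in this basis all equal $1$. Its symmetric part is $Q$, so $b(x,y)=Q(x,y)+Q(Ax,y)$ with $A$ skew-adjoint.

There is a $Q$-orthogonal decomposition $k_1^n=E_+\perp E_-$ with $AE_\pm\subset E_\mp$. Indeed, for $x\ne0$ the span of the vectors $A^{2j}x$ is orthogonal to the span of the vectors $A^{2j+1}x$. The sum of these spans is $A$-stable, and it is nondegenerate because $Q$ is anisotropic. Now continue in its orthogonal complement.

Take coordinates with respect to orthogonal bases of $E_+$ and $E_-$. Then $b$ has matrix $D+\Omega$, where $D=\diag(a_1,\dots,a_n)$ is the matrix of $Q$ and $\Omega$ is skew-symmetric. Let $J=\diag(\eta_1,\dots,\eta_n)$ act as $\pm1$ on $E_\pm$. Then $J\Omega=-\Omega J$. So the matrix $\Sigma=\frac12\Omega J$ is symmetric and satisfies $\Sigma J-J\Sigma=\Omega$.

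\emph{Step 4: a point of $V$.}
Put $K'=k_1((t))$ and $c_i=\eta_i\sqrt{1+m_i^2t}\in k_0[[t]]$. Embed $L$ in $k_0((\sqrt t))$ by
\[
z_i^{\pm1}\mapsto c_i\pm m_i\sqrt t .
\]
This is an embedding because the elements $m_i\sqrt t$ are algebraically independent over $k$. It sends $F$ into $k_0((t))\subset K'$, with $\delta\mapsto t$ and $h_i\mapsto2c_i$.

Give $K'^{\,n}\oplus K'^{\,n}$ the symplectic form $\ip{(x,x')}{(y,y')}=x'^{\mathsf T}y-x^{\mathsf T}y'$. Let $g$ act on the $i$-th pair of coordinates $(x_i,x_i')$ by
\[
\begin{pmatrix}c_i&m_i^2t/a_i\\ a_i&c_i\end{pmatrix}.
\]
This block has determinant $1$ and trace $h_i$. Taking $p_i$ to be its first basis vector gives $\lambda_i=a_i$.

The graph of $\Sigma$ is Lagrangian, and for $x,y\in k_1^n$ we have
\[
\ip{g(x,\Sigma x)}{(y,\Sigma y)}\equiv x^{\mathsf T}(D+\Sigma J-J\Sigma)y=b(x,y)\pmod t .
\]
So for the vectors $f_i=(v_i,\Sigma v_i)$ the minors \eqref{minors} lie in $1+tk_1[[t]]$. In particular they are squares. Rescale the $f_i$ so that these minors equal the constants $\Delta_l(n_0)\in k^\times$. Then extend the $f_i$ to a symplectic basis, and use it to identify our space with the standard representation.

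The functions $\Delta_l$ are the matrix coefficients from the highest to the lowest weight in the fundamental representations of $Sp_{2n}$. So $Bw_0B$ is the locus where none of them vanishes. There we have $\Delta_l(un_0t'u')=\omega_l(t')\Delta_l(n_0)$ for $t'\in T$. It follows that $Z$ is defined by the equations $\Delta_l=\Delta_l(n_0)$, and therefore $g\in V(K')$.

By \eqref{xi},
\[
\xi(g)=(t)\,\mathrm{sw}_{n-1}(Q)=(t)(d_2)\cdots(d_n).
\]
Its successive residues at $t,d_2,\dots,d_n$ give $1\in\Z/2$. For a class coming from $k_0((t))$ they give $0$, since $n\ge2$. This contradicts \eqref{constant}.
\end{proof}

Lemma~\ref{twist} and Propositions~\ref{BDEF}, \ref{G2} and \ref{Cn} complete the proof of Theorem~\ref{A}.

\section{Proof of Theorem~\ref{B}}

Let $k$ again be any field of characteristic zero. As in \S\ref{s:red}, we may assume that $G$ is simple. Put $L=k(T)$ and $F=L^W=k(G)^G$, and let $\mathcal C$ be the generic fibre of $G\to T/W$. Conjugation identifies $U\times sU^-$ with a dense open subset of $\mathcal C_L$. The proof of Lemma~\ref{twist}, with $Bw_0B$ in place of $Z$, gives
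\begin{equation}\label{borel}
k(G)=F(\mathcal C)=k(U\times B^-)^W,\qquad k(B^-)=L\otimes_FF(\mathcal C)^U .
\end{equation}
In the second formula $W$ acts only on the factor $L$.

If $B^-$ is stably trivializable, the first formula shows, as in Lemma~\ref{twist}, that $k(G)$ is stably rational over $k(G)^G$. By the theorem of \cite{CKPR} quoted in the introduction, $G$ has type $A$, $C$ or $G_2$.

Conversely, type $A$ is covered by \cite{BK}. In types $C$ and $G_2$ it suffices to prove that $F(\mathcal C)^U$ is purely transcendental over $F$. Indeed, \eqref{borel} then gives an equivariant birational map $B^-\rto\A^N\times T$ over $T$, and $\gamma^{-1}(1)=U^-\cong\A^N$.

Steinberg's section \cite{St} gives a point $g\in\mathcal C(F)$. Its centralizer $S$ is a maximal torus of $G_F$, and $F(\mathcal C)^U\cong F(G/U)^S$. We follow the method of \cite{CKPR,AFR}. By descent, if $S$ acts generically freely on the base of an equivariant vector bundle, then the invariant field of the total space is purely transcendental over that of the base.

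Let $G=Sp_{2n}$, with standard representation $M$. A point of $G/U$ is an isotropic flag $0=E_0\subset E_1\subset\dots\subset E_n$ with a generator of each $E_j/E_{j-1}\subset E_{j-1}^\perp/E_{j-1}$. So $G/U$ is obtained from $M\smallsetminus0$ by a tower of open subsets of equivariant vector bundles. The space $M_F$ is free of rank one over the algebra $F[g]$, and $S$ is the norm-one torus of $F[g]$ over $F[g+g^{-1}]$. Hence $S$ acts generically freely on $M_F$, and the norm map to the affine space $F[g+g^{-1}]$ is a rational quotient. This settles type $C$.

Let $G$ have type $G_2$, and let $\mathcal Q=G/P$ be the five-dimensional quadric. The maps $G/U\to G/[P,P]\to\mathcal Q$ are complements of the zero sections in equivariant vector bundles of ranks $2$ and $1$. The torus $S$ acts faithfully on $\mathcal Q_F$, hence generically freely. The field $F(\mathcal Q)^S$ is the function field of a twist, by a $W$-torsor over $F$, of a $W$-equivariant model of $k(\mathcal Q)^T$. Every such twist is rational by \cite[Lemma 6]{AFR}. \qed

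\medskip
So in types $C_n$ ($n\ge2$) and $G_2$ the crystal $B^-$ is trivializable, although by \S\S\ref{s:red}--\ref{s:C} none of its subcrystals $B^-\cap Un_0U$ is.

\section{Proof of Theorem~\ref{C}}

Each $e_i$ is defined along $\{1\}\times X$. So each $w\in W$ is defined along $X_0$ and is the identity there. For the same reason, the maps
\[
\kappa(x,c)=e_1^{c_1}\cdots e_r^{c_r}(x),\qquad
\rho(x)=e_r^{1/\omega_r(\gamma(x))}\cdots e_1^{1/\omega_1(\gamma(x))}(x)
\]
are defined near $X_0\times\{1\}\subset X_0\times\Gm^r$ and near $X_0\subset X$, respectively. The map $\kappa$ is an isomorphism between suitable neighbourhoods of these sets, with inverse $x\mapsto\bigl(\rho(x),(\omega_i(\gamma(x)))_i\bigr)$. In particular $X_0$ is irreducible.

If $h\in k(X)$ is invariant under all $e_i$, then $h\circ\kappa$ is independent of $c$. Indeed, suppose inductively that it is independent of $c_1,\dots,c_{j-1}$. It is then determined by its restriction to $\{c_1=\dots=c_{j-1}=1\}$. On this subvariety $e_j$ acts by scaling $c_j$, so $h\circ\kappa$ is also independent of $c_j$.

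There is a birational map $\psi:X\rto Y\times\A^m$ whose first component $y$ is invariant under all $e_i$, and hence under $W$. If $X$ is rational, take $Y$ to be a point. If $X$ is a unipotent crystal, take $y$ to be the rational quotient by $U$. In that case $k(X)$ is purely transcendental over $k(X)^U$, because a homogeneous space of a split unipotent group over a field is an affine space \cite{Ros}.

By the second paragraph, $y$ is defined at the generic point of $X_0$, and the birational map $\Psi=\psi\circ\kappa$ has the form
\[
\Psi(x,c)=(y(x),f(x,c)).
\]
Choose $a\in\Gm^r(k)$ such that $\Psi$ is a local isomorphism at the generic point of $X_0\times\{a\}$. Define
\[
\bar f:X\rto\A^m,\qquad \bar f(x)=\frac1{|W|}\sum_{w\in W}f\bigl(\rho(w(x)),a\bigr).
\]
The map $(y,\bar f)$ is $W$-invariant and is defined at the generic point of $X_0$. On $X_0$ it equals $\Psi(\cdot,a)$. Therefore
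\[
\tau=\pr_1\circ\Psi^{-1}\circ(y,\bar f):X\rto X_0
\]
is defined at the generic point of $X_0$, is $W$-invariant, and restricts to the identity of $X_0$. \qed

\end{document}
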